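\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{Protecting the Leptonic CP Phase from Non-Unitary Mixing\\ with Mirror Asymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-unitary lepton mixing introduces a complex parameter $\alpha_{21}$ that can imitate the Dirac
phase $\delta_{CP}$. The known remedy is to limit $\alpha_{21}$ with a near detector. We show that
far-detector data suffice, with no prior on $\alpha_{21}$. Neutrinos are compared with
antineutrinos at values of $L/E$ that are mirror images about the first oscillation maximum. The
difference of the two probabilities contains a sinusoid whose phase is the Dirac phase, and
non-unitarity of any size only shifts it by a constant. If the paired bins are statistically
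balanced, we prove that the marginalized $\chi^2(\delta_{CP})$ coincides with the unitary one, for
all true and test phases, in the limit $\Delta m^2_{21}/\Delta m^2_{ee}\to0$ at fixed CP
sensitivity. For the physical splitting, in vacuum and with the amplitude kept to first order in
this ratio, we derive lower bounds on $\chi^2$ valid for every $\alpha_{21}$ and every exposure.
With $L/E$ in the ratio $1:3:5$, the CP asymmetries keep at least $93\%$ of their unitary $\chi^2$
after marginalizing over non-unitarity, the normalization and $\sin^2\theta_{23}\ge0.4$. If the
atmospheric and solar amplitudes are known, the error on the phase grows by less than $4\%$. The
same asymmetries obey an exact sum rule for the Jarlskog invariant of the unitary part of the
mixing matrix.
\end{abstract}

\maketitle

\section{Introduction}

Whether leptons violate CP is among the last open questions about three-neutrino mixing.
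Hyper-K~\cite{HK} and DUNE~\cite{DUNE} are being built to answer it by measuring the Dirac phase
$\delta_{CP}$. Both rely on a small interference term in $\nu_\mu\to\nu_e$ appearance, and both
normally interpret it with a unitary $3\times3$ mixing matrix.

Unitarity need not hold. If neutrinos owe their mass to singlet fermions, the light states mix
through a block of a larger matrix~\cite{SV,Antusch}. The appearance channel then depends on one
more complex number, $\alpha_{21}$, whose phase is a new source of CP
violation~\cite{FGLY,Escrihuela15}. Charged-lepton data restrict $\alpha_{21}$ strongly when the
singlets are heavy and no other new physics intervenes. For lighter singlets with averaged
oscillations, those limits do not apply~\cite{Blennow16,Blennow25}.

Miranda, T\'ortola and Valle showed that the new phase can be confused with $\delta_{CP}$, and that
the ambiguity is much weaker at the oscillation maximum~\cite{MTV}. Ge, Pasquini, T\'ortola and
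Valle found in simulations that T2(H)K loses most of its CP sensitivity once $\alpha_{21}$ is
marginalized~\cite{GPTV}. They recovered part of it with the muon decay-at-rest ($\mu$DAR) source
of TNT2K~\cite{TNT2K}. They recovered nearly all of it by adding a near detector, $\mu$Near, which
limits the zero-distance effect to $|\alpha_{21}|<0.004$ at $1\sigma$.

Later fits have quantified the loss at DUNE, Hyper-K, ESSnuSB and
P2SO~\cite{Dutta,Escrihuela16,Chatterjee,Capozzi,Trzeciak,Pusty}, and in several setups it is
modest. It is also known that non-unitary terms differ from standard ones in their $L/E$
dependence~\cite{FMN}, and that spectra can be fitted linearly to test
unitarity~\cite{Kitano25,Kitano26}. Model-independent tests can establish that T or CP is
violated~\cite{Schwetz,Cheng}, but they do not tell which phase is responsible. To our knowledge,
there is no lower bound on the CP sensitivity that holds for all $\alpha_{21}$, and no condition on
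an experiment under which the loss is proved to vanish.

In this paper we provide both. The condition is a reflection symmetry between the neutrino and
antineutrino exposures. When it holds, the unitary sensitivity is recovered up to a small and
explicit correction, without a zero-distance measurement or a prior on $\alpha_{21}$. We build on
the observations that $\delta_{CP}$ acts as a phase shift of the interference
pattern~\cite{Bernabeu} and that parameters decouple at the oscillation
maximum~\cite{Kajita,MTV}. All results are analytic, and no facility is simulated.

The outline is the following. Sec.~\ref{sec:formalism} reduces the amplitude to three terms.
Sec.~\ref{sec:mirror} introduces the mirror asymmetry, and Sec.~\ref{sec:bound} uses it to bound
the loss of sensitivity. In Sec.~\ref{sec:plan} we evaluate the bounds for a run with three values
of $L/E$ and give an exact sum rule. We conclude in Sec.~\ref{sec:conclusion}. Derivations are
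collected in Apps.~\ref{app:bounds} and \ref{app:exact}, and matter effects are treated in
App.~\ref{app:matter}.

\section{Neutrino Mixing Formalism}
\label{sec:formalism}

We use the triangular parametrization~\cite{Xing,Escrihuela15},
\begin{equation}
N=N^{NP}U=\begin{pmatrix}\alpha_{11}&0&0\\ \alpha_{21}&\alpha_{22}&0\\
\alpha_{31}&\alpha_{32}&\alpha_{33}\end{pmatrix}U\,,\qquad
U=U_{23}P_\delta\,U'P_\delta^\dagger\,.
\end{equation}
Here $P_\delta={\rm diag}(1,1,e^{i\delta_{CP}})$, and $U'=U_{13}U_{12}$ is a real rotation. As in
Ref.~\cite{GPTV}, the angles $\theta_{12},\theta_{23},\theta_{13}$ are called
$\theta_s,\theta_a,\theta_r$. The $\nu_\mu\to\nu_e$ amplitude in vacuum is
\begin{equation}
a=\sum_iX_ie^{-i\varphi_i}\,,\qquad
X_i\equiv N_{ei}N^*_{\mu i}=U'_{1i}\sum_bU'_{bi}z_b\,,
\label{eq:X}
\end{equation}
where
\begin{equation}
(z_1,z_2,z_3)=\alpha_{11}\left(\alpha_{21}^*,\ \alpha_{22}c_a,\ \alpha_{22}s_ae^{-i\delta_{CP}}\right).
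\end{equation}
An error in the overall flux, or a different normalization of the
probability~\cite{Blennow25}, multiplies $z$ by a real factor. Reactor spectra are unaffected by
$N^{NP}$~\cite{Blennow25}, so we take $\theta_s$, $\theta_r$ and the mass splittings as known.

With $\Delta m^2_{ee}=c_s^2\Delta m^2_{31}+s_s^2\Delta m^2_{32}$~\cite{NPZ}, define
\begin{equation}
x\equiv\frac{\Delta m^2_{ee}L}{4E}\,,\qquad \epsilon\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{ee}}\,.
\end{equation}
Up to a common phase,
$(\varphi_1,\varphi_2,\varphi_3)=2x\,(-s_s^2\epsilon,\,c_s^2\epsilon,\,1)$. For antineutrinos
$X_i\to X_i^*$, which has the same effect on the probability as $x\to-x$. We therefore describe
both polarities by one function $P(x)=|a(x)|^2$, with $x<0$ for antineutrinos. Eq.~(\ref{eq:X})
becomes
\begin{equation}
a=m\left(c_s^2e^{-i\varphi_1}+s_s^2e^{-i\varphi_2}\right)+n\,e^{-2ix}
-i\eta\,\frac{\sin\epsilon x}{\epsilon}\,e^{-i\epsilon x\cos2\theta_s}\,,
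\label{eq:exact}
\end{equation}
with
\begin{equation}
m=c_r(c_rz_1-s_rz_3)\,,\qquad n=s_r(s_rz_1+c_rz_3)\,,\qquad
\eta=\epsilon\,c_r\sin2\theta_s\,z_2\,.
\label{eq:mn}
\end{equation}
To first order in $\epsilon$, and to all orders in $\theta_r$ and $\alpha_{ij}$,
\begin{equation}
a(x)=m+n\,e^{-2ix}-i\eta x\,.
\label{eq:amp}
\end{equation}
We call Eq.~(\ref{eq:amp}) the first-order amplitude, and we square it without further expansion.
By Taylor's theorem it differs from Eq.~(\ref{eq:exact}) by at most
$\frac12|m|\epsilon^2x^2\sin^22\theta_s+\eta|x|(\epsilon|x|\cos2\theta_s+\epsilon^2x^2/6)$.

It is convenient to write
\begin{equation}
n=\tfrac12Be^{-i\delta}\,,\qquad m=\kappa\,n\,.
\end{equation}
For unitary mixing $\kappa=-1$, $\delta=\delta_{CP}$ and $B=s_a\sin2\theta_r$. In general
$B=2|N_{e3}N_{\mu3}|$ sets the atmospheric amplitude and $\eta$ the solar one. All remaining
freedom is in the complex number $\kappa=-1+2z_1e^{i\delta}/B$, which carries the familiar
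combination of the two CP phases~\cite{MTV,MSM}. From Eq.~(\ref{eq:mn}),
\begin{equation}
|\delta-\delta_{CP}|\le\arcsin\frac{|\alpha_{21}|\tan\theta_r}{\alpha_{22}s_a}
\label{eq:dd}
\end{equation}
whenever the argument is below one. We write $\delta$ or $\delta_{CP}$ according to which phase a
result concerns.

For numerical values we take $s_s^2=0.307$, $s_r^2=0.022$, $s_a^2=0.5$, $\epsilon=0.030$ and
$\Delta m^2_{ee}=2.49\times10^{-3}\,$eV$^2$, so that $B=0.207$ and $\eta=0.0194$. The terms dropped
in Eq.~(\ref{eq:amp}) are then below $4\%$ of the solar amplitude $\eta|x|$ for $|x|\le5\pi/6$ and
$|m|\simeq B/2$. The right-hand side of Eq.~(\ref{eq:dd}) is $0.3^\circ$ for $|\alpha_{21}|=0.026$,
the NOMAD limit used in Ref.~\cite{GPTV}. The mass ordering is assumed known and normal. In
Eq.~(\ref{eq:amp}) the inverted case follows from $\delta\to\pi-\delta$ and $\kappa\to\kappa^*$.

Finally, let bin $k$ have $\cN_k$ unoscillated events and $\cN_kb_k$ background events. We use the
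same statistical $\chi^2$ as Ref.~\cite{GPTV},
\begin{equation}
\chi^2=\sum_kW_k(\Delta P_k)^2\,,\qquad W_k\equiv\frac{\cN_k}{P_k^{\rm true}+b_k}\,.
\label{eq:chi2}
\end{equation}
The symbol $\Delta$ means test minus true, and true parameters carry a subscript 0. We write
$\chi^2_{NU}$ for the fit with $\alpha_{21}$ free and $\chi^2_U$ for the same fit with
$\alpha_{21}=0$. In the latter, $\alpha_{11}\alpha_{22}$ only rescales the flux.

\section{Effect of Non-Unitarity on the Mirror Asymmetry}
\label{sec:mirror}

The usual comparison of the two polarities is made at equal $L/E$. Eq.~(\ref{eq:amp}) gives
\begin{equation}
A(x)\equiv P(x)-P(-x)=-4\Im(mn^*)\sin2x-4\eta x\left(\Im m+\Im n\,\cos2x\right).
\label{eq:A}
\end{equation}
Two special cases explain the degeneracy. For unitary mixing,
\begin{equation}
A(x)=-4\eta B\sin\delta_{CP}\;x\sin^2x\,.
\label{eq:Atrue}
\end{equation}
For non-unitary mixing with $\delta_{CP}=0$ or $\pi$, where $z_3$ is real,
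\begin{equation}
A(x)=-2F(x)\Im z_1\,,\qquad
F(x)\equiv z_3\sin2\theta_r\sin2x+2\eta x\,(c_r^2+s_r^2\cos2x)\,.
\label{eq:Afake}
\end{equation}

Away from the maximum, the first term of $F$ dominates. A maximal asymmetry is then faked by
$|\alpha_{21}|\simeq\eta x|\tan x|$, which is $0.015$ at $x=\pi/4$. Even the $\mu$Near limit leaves
room for a quarter of it. At the maxima $x=\pm\pi/2,\pm3\pi/2,\dots$ that term vanishes, but
$a=z_1-Be^{-i\delta}-i\eta x$, so only $z_1-Be^{-i\delta}$ is measured. Running exactly on the first
and second maxima thus leaves $\delta$ undetermined when $\alpha_{21}$ is free.

The way out is suggested by Eq.~(\ref{eq:amp}), where $\alpha_{21}$ appears only in terms of period
$\pi$. We therefore pair bins whose values of $x$ differ by $\pi$,
\begin{equation}
x_\pm=y\pm\frac\pi2\,,\qquad |y|<\frac\pi2\,.
\end{equation}
Such a \emph{mirror pair} consists of neutrinos a distance $y$ beyond the first maximum and
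antineutrinos the same distance before it. At a common baseline, the harmonic mean of the two
energies is the energy of the maximum. Both members have the same periodic part
$h(y)=m-ne^{-2iy}$, and
\begin{equation}
P(x_\pm)=|h|^2-2\eta x_\pm\Im h+\eta^2x_\pm^2\,.
\label{eq:Ph}
\end{equation}
From each pair we form the \emph{mirror asymmetry} $D$ and a weighted mean $Q$,
\begin{equation}
D(y)\equiv P(x_+)-P(x_-)\,,\qquad Q(y)\equiv\frac{|x_-|P(x_+)+x_+P(x_-)}{\pi}\,.
\end{equation}
Using $x_+^2-x_-^2=2\pi y$ and $x_+|x_-|=\pi^2/4-y^2$, we find
\begin{subequations}
\label{eq:DQ}
\begin{align}
D(y)&=-\pi\eta B\left[\sin(2y+\delta)+\Im(\kappa e^{-i\delta})\right]+2\pi\eta^2y\,,
\label{eq:D}\\
Q(y)&=\frac{B^2}4\left(1+|\kappa|^2\right)-\frac{B^2}2\Re\left(\kappa e^{2iy}\right)
+\eta^2\Big(\frac{\pi^2}4-y^2\Big)\,.
\label{eq:Q}
\end{align}
\end{subequations}

These identities hold for every $\kappa$ and separate the two sources of CP violation. The Dirac
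phase is the phase of the sinusoid in $D$, to which non-unitarity adds only a constant. The mean
$Q$ is independent of $\delta$, and its modulation measures $\kappa$ linearly. Moreover, $\kappa$
enters $Q$ with the coefficient $B^2/2$ but enters $D$ with the smaller coefficient $\pi\eta B$.
The far detector can therefore remove the unknown constant from $D$ at little statistical cost.

\section{Bounding the Loss of CP Sensitivity}
\label{sec:bound}

Consider a run made of finitely many mirror pairs, with at least three distinct values of $y$. Let
$W_\pm$ be the weights of the two members of a pair. The variances of $D$ and $Q$, and their
correlation coefficient, are
\begin{equation}
\frac1w=\frac1{W_+}+\frac1{W_-}\,,\quad
\frac1M=\frac1{\pi^2}\Big(\frac{x_-^2}{W_+}+\frac{x_+^2}{W_-}\Big)\,,\quad
\rho(y)=\frac{\sqrt{wM}}{\pi}\Big(\frac{|x_-|}{W_+}-\frac{x_+}{W_-}\Big)\,.
\end{equation}
Put $\rho\equiv\max_y|\rho(y)|$. We call the run \emph{balanced} if $\rho=0$, that is, if
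\begin{equation}
x_+W_+=|x_-|W_-
\label{eq:balance}
\end{equation}
for every pair. In that case $W_\pm=\pi w/|x_\pm|$ and $M=\pi^2w/(x_+|x_-|)$. Since $W_k$ is
$\cN_k^2$ divided by the observed count, balance can be monitored and adjusted without knowing
$\delta$. For $\epsilon\to0$ and equal background fractions it reduces to $x_+\cN_+=|x_-|\cN_-$.

\subsection{Physical solar splitting}

Here we use the first-order amplitude in vacuum. We also allow the fit to add an arbitrary constant
to $P$. This covers an unknown flat background, and the leakage term produced by averaged sterile
neutrinos~\cite{FMN}.

The functions $1$, $\cos2y$ and $\sin2y$ are independent on three distinct values of $y$. For each
test phase there are thus real coefficients $r(y)$ such that
\begin{equation}
\sum_yr(y)\left[p-\Re(ue^{2iy})\right]=\Im(ue^{-i\delta})
\quad\text{for all real $p$ and complex $u$}\,.
\label{eq:r}
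\end{equation}
Let $\sigma^2\equiv\sum_yr^2/M$. For a test point $(\delta,B,\eta,\kappa)$ define
\begin{equation}
g(y)\equiv\Delta D(y)+\frac{2\pi\eta}{B}\sum_{y'}r(y')\,\Delta Q(y')\,.
\label{eq:g}
\end{equation}
By Eq.~(\ref{eq:DQ}), the test value of $\kappa$ and the added constant cancel in $g$. In
App.~\ref{app:bounds} we prove that, at every test point,
\begin{equation}
\chi^2\ \ge\ \frac{\sum_ywg^2}{1+2\rho\sqrt\Lambda+\Lambda}\,,\qquad
\Lambda\equiv\Big(\frac{2\pi\eta}{B}\Big)^2\sigma^2\,\frac{(\sum_ywg)^2}{\sum_ywg^2}
\ \le\ \Big(\frac{2\pi\eta}{B}\Big)^2\sigma^2\sum_yw\,.
\label{eq:master}
\end{equation}
The right-hand side does not contain $\kappa$. The marginalization over non-unitarity has thus been
bounded over the whole complex plane, and not only near $\kappa=-1$.

Suppose that the true mixing is unitary, and that both fits keep $B$ and $\eta$ at their true
values. Then Eq.~(\ref{eq:master}) implies, for all true and test phases,
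\begin{equation}
\frac{1-\rho^2}{1+2\rho\sqrt\Lambda+\Lambda}\;\chi^2_U(\delta)\ \le\ \chi^2_{NU}(\delta)\ \le\
\chi^2_U(\delta)\,.
\label{eq:ratio}
\end{equation}
A balanced run keeps at least the fraction $1/(1+\Lambda)$ of the unitary $\chi^2$. The loss is of
order $(\eta/B)^2$ and does not depend on the total exposure. If the true mixing is non-unitary,
Eq.~(\ref{eq:ratio}) holds with $\chi^2_U$ replaced by the $\chi^2$ obtained when $\kappa$ is known
exactly.

\subsection{Full marginalization}

The assumption that $B$ and $\eta$ are known can be dropped at leading order in $\epsilon$. The CP
signal is proportional to $\epsilon$, so the sensitivity stays finite if we take
\begin{equation}
\epsilon\to0\quad\text{with}\quad\epsilon^2\cN_k\ \text{fixed}\,.
\label{eq:limit}
\end{equation}
We now use the exact probabilities and known backgrounds. We also allow a standard matter potential
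$V$ of any profile with $VL=O(\epsilon)$. Let $\alpha_{11}$, $\alpha_{22}$, $\alpha_{21}$,
$\theta_a$ and the overall normalization vary over an arbitrarily large compact set, with any
continuous prior or with none. If the true mixing is unitary and the run is balanced in the limit,
then
\begin{equation}
\lim\chi^2_{NU}(\delta_{CP})=\lim\chi^2_U(\delta_{CP})
\label{eq:equal}
\end{equation}
for all true and test values of $\delta_{CP}$. The proof is in App.~\ref{app:matter}.

Eq.~(\ref{eq:equal}) is the agreement between the unitary and non-unitary curves that
Ref.~\cite{GPTV} approached by adding $\mu$Near. Here it is obtained from the far data alone. The
limit can be reached slowly, because with $B$ unconstrained the proof only forces
$|\alpha_{21}|=O(\sqrt\epsilon)$. For numerical statements we therefore rely on the bounds at
finite $\epsilon$.

\section{Probing CP Violation with Three Mirror Pairs}
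\label{sec:plan}

As an explicit example we take $y=0$ and $y=\pm\pi/3$, with $w=w_c$ for the central pair and
$w=4w_c$ for the other two. Each polarity is then measured at three values of $L/E$ in the ratio
$1:3:5$, as shown in Tab.~\ref{tab:plan}.

\begin{table}[t]
\centering
\begin{tabular}{l|ccc}
$|x|$ & $\pi/6$ & $\pi/2$ & $5\pi/6$\\ \hline\hline
$E$ at $L=295$\,km [GeV] & 1.78 & 0.59 & 0.36\\
Weight $W/w_c$ & 24 & 2 & $24/5$\\
Share of $\cN_{\rm sol}$ for $\epsilon\to0$, $b_k=0$ & $1/18$ & $3/18$ & $5/18$
\end{tabular}
\caption{The balanced $1:3:5$ run. The entries apply to each polarity.}
\label{tab:plan}
\end{table}

Imposing balance does not waste exposure. Define $\cN_{\rm sol}\equiv\sum_k\cN_k\eta^2x_k^2$, which
at fixed energy is proportional to detector mass times protons on target. Write
$\bar\delta\equiv(\delta+\delta_0)/2$. In the limit~(\ref{eq:limit}), without background and with
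$B$ and $\eta$ known, any run with $\sin x_k\neq0$ has
\begin{equation}
\chi^2_U=16\sin^2\frac{\delta-\delta_0}2\,\sum_k\cN_k\eta^2x_k^2\sin^2(x_k+\bar\delta)\,.
\label{eq:lead}
\end{equation}
This follows by inserting $\Delta P=2\eta Bx\sin x\,\Delta\cos(x+\delta)$ and
$P^{\rm true}=B^2\sin^2x$ in Eq.~(\ref{eq:chi2}); see Ref.~\cite{Coloma} for related estimates. At
fixed $\delta-\delta_0$, the average over $\delta_0$ is
$8\cN_{\rm sol}\sin^2[(\delta-\delta_0)/2]$, so no run can exceed this value for every $\delta_0$.
The $1:3:5$ run attains it for every $\delta_0$, because its pairs share $\cN_{\rm sol}$ equally and
$\sum_y\cos^2(y+\bar\delta)=3/2$. By Eq.~(\ref{eq:equal}) it still does so with $\alpha_{21}$ free.
At this order, non-unitarity does not lower the best worst-case sensitivity.

\subsection{Discovery of CP violation}

We return to the first-order amplitude in vacuum and the physical value of $\epsilon$, with unitary
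true mixing. A unitary fit with $\delta_{CP}=0$ or $\pi$ predicts $A=0$. The three CP asymmetries
then contribute
\begin{equation}
\chi^2_A=6\pi^2w_c\,\eta_0^2B_0^2\sin^2\delta_0
\label{eq:chiA}
\end{equation}
to its $\chi^2$, whatever the other parameters are. In App.~\ref{app:bounds} we show that every
non-unitary fit with $\delta_{CP}=0$ or $\pi$ satisfies
\begin{equation}
\chi^2\ \ge\ \chi^2_A\left[1-\frac{5\pi^2}{36}
\Big(\frac{\epsilon\,c_r^2\sin2\theta_s}{s_r}\Big)^2\cot^2\theta_a\right]
\simeq\chi^2_A\left[1-0.046\cot^2\theta_a\right].
\label{eq:discovery}
\end{equation}
Here $\theta_a$ is the test value. The parameters $\alpha_{11}$, $\alpha_{22}$, $\alpha_{21}$ and
the overall normalization are completely free. For $\sin^2\theta_a\ge0.4$, at least $93\%$ of
$\chi^2_A$ survives. A run at a single value of $L/E$, by contrast, can lose all of the $\chi^2$
carried by its asymmetry, as Eq.~(\ref{eq:Afake}) shows.

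\subsection{Precision on the phase}

For this run, with unitary true mixing and with $B$ and $\eta$ known, App.~\ref{app:bounds} gives
\begin{equation}
\Lambda=\Big(\frac{2\pi\eta}B\Big)^2\cos^2\bar\delta\;\frac{15+62\sin^2\delta}{108}\,,
\qquad\Big(\frac{2\pi\eta}B\Big)^2\simeq0.344\,.
\label{eq:Lambda}
\end{equation}
Hence $\Lambda<0.25$, and the whole curve $\chi^2_{NU}(\delta)$ lies above $80\%$ of
$\chi^2_U(\delta)$. Near the minimum, $\bar\delta\to\delta$ and
$\cos^2\delta\,(15+62\sin^2\delta)\le77^2/248$, so that $\Lambda<0.077$. The error on $\delta$
obtained from the curvature of $\chi^2$ therefore grows by less than $4\%$. At maximal CP violation
it does not grow at all.

Eq.~(\ref{eq:master}) also shows the cost of an imperfectly known atmospheric amplitude. For
$B=B_0(1+t)$, the minimum of $\sum wg^2$ moves by $t\sin2\delta_0$ at first order in $t$, whatever
the value of $\kappa$. This is at most $1.7^\circ$ for $t=3\%$.

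\subsection{Exact relations}

The separation of the two phases does not depend on expanding in $\epsilon$. Let
$J=c_r^2s_rc_ss_sc_as_a\sin\delta_{CP}$ be the Jarlskog invariant of $U$, and let
$I_{ij}\equiv\Im(X_iX_j^*)$. It is well known that $I_{12}$, $I_{23}$ and $I_{31}$ are no longer
equal when unitarity is lost~\cite{Malinsky}. We find that one weighted average of them is
independent of $\alpha_{21}$,
\begin{equation}
|U_{e3}|^2I_{12}+|U_{e1}|^2I_{23}+|U_{e2}|^2I_{31}=\alpha_{11}^2\alpha_{22}^2\,J\,.
\label{eq:J}
\end{equation}
As a result, the vacuum asymmetries $A_k\equiv A(k\pi/6)$ obey the exact sum rule
\begin{equation}
\tau_1A_1+\tau_3A_3+\tau_5A_5=-4\,\alpha_{11}^2\alpha_{22}^2\,J\,.
\label{eq:sumrule}
\end{equation}
The weights $\tau_k$, constructed in App.~\ref{app:exact}, depend only on reactor parameters. For
the first-order amplitude the rule reads
\begin{equation}
\cos2\theta_r\,(A_1+A_5)-(1+c_r^2)\,A_3=12\pi\epsilon\,\alpha_{11}^2\alpha_{22}^2\,J\,.
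\label{eq:sumrule1}
\end{equation}
A nonzero left-hand side in Eq.~(\ref{eq:sumrule}) establishes $\sin\delta_{CP}\ne0$ with no
assumption on $\theta_a$ or the $\alpha_{ij}$. With one more neutrino bin at $x=7\pi/6$, the exact
vacuum probabilities determine $\delta_{CP}$ uniquely, provided no $X_i$ vanishes.

\section{Conclusion}
\label{sec:conclusion}

The degeneracy between the Dirac phase and the non-unitary phase can be removed by the way the
far-detector exposure is distributed in $L/E$. For balanced mirror pairs, the non-unitary and
unitary $\chi^2$ curves coincide at leading order in $\epsilon$. At the physical value of
$\epsilon$ the loss is bounded by Eqs.~(\ref{eq:ratio}) and (\ref{eq:discovery}). These bounds hold
for all $\alpha_{21}$ and at any exposure, and they need neither a zero-distance search nor an
external limit. A background-dominated zero-distance limit on $|\alpha_{21}|$, by comparison,
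improves only as the fourth root of the exposure.

Mirror pairs occur in existing proposals. A $\mu$DAR source at 23\,km covers $1.4<|x|<2.4$ with
antineutrinos above 30\,MeV, and their partners are neutrinos of $0.5$--$1.3$\,GeV at 295\,km.

Our results have definite limits. The bounds at finite $\epsilon$ are derived in vacuum for narrow
bins. They assume that the spectral shapes and the relative normalization of the two polarities are
calibrated, so near detectors remain necessary for fluxes and cross sections. Matter is included
only while $VL$ is small, which excludes DUNE, and the effect of $\alpha_{31}$ on the potential is
not removed. The sensitivity of a particular facility, with its resolution and systematic errors,
requires a dedicated simulation.

\appendix

\section{Derivation of the Sensitivity Bounds}
\label{app:bounds}

For a linear combination $T=\sum_kt_k\Delta P_k$, write ${\rm Var}\,T=\sum_kt_k^2/W_k$. The
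Cauchy--Schwarz inequality gives $T^2\le\chi^2\,{\rm Var}\,T$. Let $G\equiv\sum_ywg^2$, which we
may assume to be nonzero. Treating $g$ as a set of fixed coefficients, choose $T=T_1+T_2$ with
\begin{equation}
T_1=\sum_ywg\,\Delta D\,,\qquad
T_2=\frac{2\pi\eta}B\Big(\sum_ywg\Big)\sum_yr\,\Delta Q\,.
\end{equation}
By Eq.~(\ref{eq:g}), $T=G$. Different pairs are independent, so ${\rm Var}\,T_1=G$ and
${\rm Var}\,T_2=\Lambda G$. The covariance of $T_1$ and $T_2$ is a sum over pairs. Applying
Cauchy--Schwarz to that sum bounds its modulus by $\rho\sqrt\Lambda\,G$. Thus
${\rm Var}\,T\le(1+2\rho\sqrt\Lambda+\Lambda)G$, which proves the bound on $\chi^2$ in
Eq.~(\ref{eq:master}). The bound on $\Lambda$ follows from $(\sum wg)^2\le G\sum w$.

Now let $B=B_0$ and $\eta=\eta_0$. Since $g$ does not depend on $\kappa$, we may evaluate it at
$\kappa=\kappa_0$ with no added constant. There $\Delta Q=0$, so $g=\Delta D$ and
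$\Delta P(x_\pm)=x_\pm g/\pi$. The $\chi^2$ at this point is
\begin{equation}
\sum_y\frac{W_+x_+^2+W_-x_-^2}{\pi^2}\,g^2=\sum_y\frac{wg^2}{1-\rho(y)^2}\le\frac G{1-\rho^2}\,.
\end{equation}
For $\kappa_0=-1$ it equals $\chi^2_U$. Together with Eq.~(\ref{eq:master}) this gives the lower
bound in Eq.~(\ref{eq:ratio}). The upper bound holds because the unitary point belongs to the
non-unitary fit.

For the $1:3:5$ run we set $w_c=1$. Then $M=4$ at $y=0$ and $M=144/5$ at $y=\pm\pi/3$. The three
values $q_0,q_\pm$ of $p-\Re(ue^{2iy})$ give
\begin{equation}
\Re u=\tfrac13(q_++q_--2q_0)\,,\qquad\Im u=\tfrac1{\sqrt3}(q_+-q_-)\,.
\end{equation}
These combinations are uncorrelated, with variances $77/648$ and $15/648$. Hence
$\sigma^2=(15+62\sin^2\delta)/648$. For $\kappa_0=-1$, Eq.~(\ref{eq:D}) gives
\begin{equation}
g=-4\pi\eta B\,\sin\frac{\delta-\delta_0}2\,\cos y\,\cos(y+\bar\delta)\,.
\end{equation}
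Since $w\cos^2y=1$ for all three pairs, we have
$\sum w\cos y\cos(y+\bar\delta)=3\cos\bar\delta$ and $\sum w\cos^2y\cos^2(y+\bar\delta)=3/2$. Thus
$(\sum wg)^2/G=6\cos^2\bar\delta$, and Eq.~(\ref{eq:Lambda}) follows.

For $B=B_0(1+t)$, $\eta=\eta_0$ and $\delta=\delta_0+d$, Eq.~(\ref{eq:g}) becomes
$g=-\pi\eta B_0(d\,e_1+t\,e_2)$ at first order. Here $e_1=2\cos y\cos(y+\delta_0)$ and
$e_2=2\cos y\sin(y+\delta_0)-2\sin\delta_0$. From $\sum we_1^2=6$ and
$\sum we_1e_2=-6\sin2\delta_0$, the minimum lies at $d=t\sin2\delta_0$.

To prove Eq.~(\ref{eq:discovery}), note that $W(x)=W(-x)$ in Tab.~\ref{tab:plan}. Therefore
\begin{equation}
\chi^2\ge\langle\Delta A,\Delta A\rangle\,,\qquad
\langle f_1,f_2\rangle\equiv\frac12\sum_{x>0}W(x)f_1(x)f_2(x)\,.
\end{equation}
Let $f_0=x\sin^2x$ and $f_r=x(c_r^2+s_r^2\cos2x)$. The weights in the table give
\begin{gather}
\langle f_0,\sin2x\rangle=\langle f_r,\sin2x\rangle=0\,,\\
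\langle f_0,f_0\rangle=\frac{3\pi^2}8\,,\qquad
\langle f_0,f_r\rangle=\frac{3\pi^2}4c_r^2\,,\qquad
\langle\sin2x,\sin2x\rangle=\frac{54}5\,.
\end{gather}
The two zeros are consequences of balance. With Eq.~(\ref{eq:Atrue}), the value of
$\langle f_0,f_0\rangle$ gives Eq.~(\ref{eq:chiA}). By Eq.~(\ref{eq:Afake}), the test asymmetry is a
multiple of $F$. Minimizing over that multiple removes from $\chi^2_A$ the fraction
\begin{equation}
\frac{\langle f_0,F\rangle^2}{\langle f_0,f_0\rangle\langle F,F\rangle}
\le\frac{4\eta^2\,(3\pi^2c_r^2/4)^2}{(3\pi^2/8)\,(54/5)\,z_3^2\sin^22\theta_r}
=\frac{5\pi^2}9\,\frac{c_r^4\,\eta^2}{z_3^2\sin^22\theta_r}\,.
\end{equation}
By Eq.~(\ref{eq:mn}), $\eta/(|z_3|\sin2\theta_r)=\epsilon\sin2\theta_s\cot\theta_a/(2s_r)$, in which
$\alpha_{11}$, $\alpha_{22}$ and the normalization cancel. This proves Eq.~(\ref{eq:discovery}).

\section{Exact Sum Rule for Non-Unitary Mixing}
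\label{app:exact}

Put $v=U'^Tz$, so that $X_i=U'_{1i}v_i$. The cross product is covariant under the real rotation
$U'$. Hence $\sum_kU'_{1k}(v\times v^*)_k=(z\times z^*)_1$, or
\begin{equation}
\sum_{(ijk)\ {\rm cyclic}}U'_{1k}\,\Im(v_iv_j^*)=\Im(z_2z_3^*)
=\alpha_{11}^2\alpha_{22}^2\,c_as_a\sin\delta_{CP}\,.
\end{equation}
Multiplying by $U'_{11}U'_{12}U'_{13}=c_r^2s_rc_ss_s$ gives Eq.~(\ref{eq:J}).

The exact vacuum probability is
\begin{equation}
P(x)=\sum_i|X_i|^2+2\sum_{i<j}\Re\left(X_iX_j^*e^{i\omega_{ji}x}\right),
\label{eq:Pexact}
\end{equation}
with $\omega_{21}=2\epsilon$, $\omega_{32}=2(1-c_s^2\epsilon)$ and
$\omega_{31}=2(1+s_s^2\epsilon)$. For $0<\epsilon<1/2$ these satisfy
$0<\omega_{21}<\omega_{32}<\omega_{31}<3$. The asymmetry is
\begin{equation}
A(x)=-4\left(I_{12}\sin\omega_{21}x+I_{23}\sin\omega_{32}x-I_{31}\sin\omega_{31}x\right).
\end{equation}
Let $\vartheta_{ji}=\omega_{ji}\pi/6$ and
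$R(\vartheta)=\tau_1\sin\vartheta+\tau_3\sin3\vartheta+\tau_5\sin5\vartheta$. By Eq.~(\ref{eq:J}),
the sum rule~(\ref{eq:sumrule}) holds if
\begin{equation}
R(\vartheta_{21})=|U_{e3}|^2\,,\qquad R(\vartheta_{32})=|U_{e1}|^2\,,\qquad
R(\vartheta_{31})=-|U_{e2}|^2\,.
\end{equation}
The ratio $R(\vartheta)/\sin\vartheta$ is a general quadratic polynomial in $\sin^2\vartheta$, and
the three angles are distinct points of $(0,\pi/2)$. Lagrange interpolation therefore fixes the
$\tau_k$ uniquely.

For the first-order form, Eq.~(\ref{eq:A}) gives $A_1+A_5=-2\pi\eta\,(2\Im m+\Im n)$ and
$A_3=-2\pi\eta\,(\Im m-\Im n)$. The left-hand side of Eq.~(\ref{eq:sumrule1}) is then
$-6\pi\eta\Im(c_r^2n-s_r^2m)=-6\pi\eta\,s_rc_r\Im z_3$, which equals its right-hand side.

Finally, the seven points $x=-5\pi/6,-\pi/2,\dots,7\pi/6$ are equally spaced by $\pi/3$. On them,
Eq.~(\ref{eq:Pexact}) is a Vandermonde system with the distinct nodes $1$ and
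$e^{\pm i\omega_{ji}\pi/3}$. Its solution gives the products $K_{ij}=X_iX_j^*$ for $i<j$, even if an
unknown constant is added to $P$. If no $X_i$ vanishes, then $X_1/X_3=K_{12}/K_{23}^*$ and
$X_2/X_3=K_{12}^*/K_{13}^*$. This fixes $z=U'v$ up to a complex factor, and hence fixes
$\delta_{CP}=\arg(z_2z_3^*)$.

\section{Matter Effect and the Limit of Small Solar Splitting}
\label{app:matter}

We first prove Eq.~(\ref{eq:equal}). Fix the test value of $\delta_{CP}$. Let the other test
parameters range over a compact set $\mathcal K$ that contains their true values and on which
$\alpha_{11}$, $\alpha_{22}$ and the normalization are positive. Let $\Pi\ge0$ be the continuous
prior. Since $P^{\rm true}\to B_0^2\cos^2y>0$, the weights $\epsilon^2W_k$ have positive limits
$\hat W_k$. These satisfy Eq.~(\ref{eq:balance}) by assumption, and $\hat w$ denotes the
corresponding pair weight.

Expand the evolution to first order in the solar splitting and in the potential. By
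Eq.~(\ref{eq:Ph}), uniformly on $\mathcal K$,
\begin{equation}
P_k=|h(y)|^2+\epsilon\left[x_kH(y)+\mu_k\right]+O(\epsilon^2)\,,\qquad
H\equiv-2\,\frac\eta\epsilon\,\Im h\,.
\label{eq:expand}
\end{equation}
The matter term $\mu_k$ is evaluated at zero solar splitting and is continuous on $\mathcal K$. At
zero solar splitting, the second state of the propagation basis~\cite{GPTV} decouples under the
standard potential. For $z_1=0$ the amplitude is then proportional to $z_3$, so $\mu_k$ depends on
the test parameters only through $|z_3|$. Both properties persist if the potential has additional
terms that are continuous on $\mathcal K$ and vanish with $\alpha_{21}$.

Let $\mathcal K_0\subset\mathcal K$ be the subset on which $\alpha_{21}=0$ and $|z_3|$ has its true
value. It is compact and nonempty. Define
\begin{equation}
\chi^2_\infty\equiv\min_{\mathcal K_0}\Big[\pi^2\sum_y\hat w\,(\Delta H)^2+\Pi\Big]\,.
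\end{equation}
On $\mathcal K_0$ we have $\Delta|h|^2=0$ and $\Delta\mu_k=0$, so
$\Delta P_k=\epsilon x_k\Delta H+O(\epsilon^2)$. Balance gives
$\hat W_+x_+^2+\hat W_-x_-^2=\pi^2\hat w$. Using the minimizer as a trial point, we obtain
\begin{equation}
\limsup\chi^2_{NU}\le\limsup\chi^2_U\le\chi^2_\infty\,.
\label{eq:upper}
\end{equation}

For the converse, take a sequence $\epsilon\to0$ along which $\chi^2_{NU}$ tends to its lower limit
and the best-fit points converge in $\mathcal K$. By Eq.~(\ref{eq:upper}), $\chi^2_{NU}$ is
bounded. Hence $\Delta P_k=O(\epsilon)$, and $\Delta|h(y)|^2=O(\epsilon)$ by
Eq.~(\ref{eq:expand}). Three distinct values of $y$ determine the coefficients of
$|h|^2=|m|^2+|n|^2-2\Re(mn^*e^{2iy})$, so
\begin{equation}
|m|^2+|n|^2=\tfrac12B_0^2+O(\epsilon)\,,\qquad2mn^*=-\tfrac12B_0^2+O(\epsilon)\,.
\end{equation}
It follows that $|z_1|^2=|m+n|^2=O(\epsilon)$ and $|n|\to B_0/2$. The limit point therefore lies in
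$\mathcal K_0$, and $\Delta\mu_k\to0$. The term $|h|^2$ cancels identically in $D$, so
$\Delta D/\epsilon\to\pi\Delta H$. Each pair contributes at least $w(\Delta D)^2$ to $\chi^2$, by
Cauchy--Schwarz. Thus $\liminf\chi^2_{NU}\ge\chi^2_\infty$, which together with
Eq.~(\ref{eq:upper}) proves Eq.~(\ref{eq:equal}).

We close with an estimate of what this argument leaves out. Non-unitarity also changes the
neutral-current potential by $V_{nc}(N^{NP\dagger}N^{NP}-1)$~\cite{GPTV,Blennow16}. The terms that
do not vanish with $\alpha_{21}$ are not covered above. Among them, only $\alpha_{31}$ feeds the
appearance amplitude linearly without a suppression by $\theta_r$ or $\epsilon$. At constant
density, first-order perturbation theory gives
\begin{equation}
\delta a\simeq-iV_{nc}L\,\alpha_{31}^*\,s_ac_a\Big(e^{-ix}\,\frac{\sin x}x-1\Big)\,.
\end{equation}
At a fixed baseline the constant term can be absorbed in $m$, but the other term is not periodic.
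For $L=295$\,km and a density of 3\,g/cm$^3$, $|V_{nc}|L\simeq0.086$. At the oscillation maximum
the non-periodic term is then about $0.9\,|\alpha_{31}|$ times the solar amplitude, and at 23\,km
it is 13 times smaller. A zero-distance $\nu_\mu\to\nu_e$ search does not constrain it either, so
in both approaches $\alpha_{31}$ must be limited by other data or by a short baseline.

\end{document}
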